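\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vop}{\mathrm{vop}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hU}{\widehat{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
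\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Fundamental Theorem of Segal Objects}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Representability and the Fundamental Theorem of Segal Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rasekh's fundamental theorem characterizes the equivalences between complete Segal objects in an $\infty$-category with finite limits. We remove the completeness hypothesis and weaken essential surjectivity. A functor of arbitrary Segal objects is inverted by all complete Segal objects if it is fully faithful, surjective up to equivalence along a cover, and surjective up to retracts along a universal effective epimorphism. In a locally Cartesian closed $\infty$-category with enough universes, for example in any elementary $\infty$-topos, these three conditions are also necessary. No infinite limits and no colimits are assumed.

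We give two applications. We determine the locally Cartesian closed $\infty$-categories in which Segal objects have fully faithful completions. We also show that in an ultrapower of spaces the third condition is the finiteness of a sectional category. Hence there are elementary $\infty$-toposes in which Rezk's description by Dwyer--Kan equivalences fails and completions do not exist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Equivalences of Categories to Complete Segal Objects}
A functor is an equivalence if and only if it is fully faithful and essentially surjective. For categories internal to a category $\C$ this criterion splits in two, because epimorphisms in $\C$ need not have sections. If essential surjectivity is witnessed by a section, we get an actual equivalence. If it only holds after passing to a cover, we get a \emph{weak equivalence}, which has no inverse but is invertible from the point of view of stacks \cite{BP}.

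Rezk proved two such results for $\infty$-categories. A map of \emph{complete} Segal spaces is an equivalence if and only if it is a \emph{Dwyer--Kan equivalence}, that is, fully faithful and essentially surjective \cite[Proposition 7.6]{Rez}. A map of \emph{arbitrary} Segal spaces is a Dwyer--Kan equivalence if and only if every complete Segal space regards it as an equivalence \cite[Theorem 7.7]{Rez}.

The \emph{fundamental theorem of complete Segal objects} of Rasekh \cite[Section 4]{Ras} carries the first result over to every $\infty$-category $\C$ with finite limits. It says that a functor $F\colon W\to V$ of complete Segal objects is an equivalence if and only if it is fully faithful and every object $v\colon D\to V_0$ is equivalent to $Fw$ for some $w\colon D\to W_0$.

\subsection{From Complete Segal Objects to Segal Objects}
Many internal $\infty$-categories are not complete. Nerves of nontrivial groups and \v{C}ech nerves are basic examples. For these we need the second, stronger result. Call a functor $F\colon W\to V$ of Segal objects a \emph{categorical equivalence} if
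\[
\map_{s\C}(V,U)\longrightarrow \map_{s\C}(W,U)
\]
is an equivalence for every complete Segal object $U$. Between complete Segal objects these are the equivalences.

In a Grothendieck $\infty$-topos the categorical equivalences are again the Dwyer--Kan equivalences \cite[Section 1.2]{Lur2}. The proof uses presentability to produce completions. An \emph{elementary} $\infty$-topos \cite{RasE}, which is one of the motivations of \cite{Ras}, has universes and dependent products, but it need not have any infinite limits or colimits. We will see that there both the proof and the statement break down. The aim of this paper is to find and prove the correct statement.

\subsection{Covers, Retracts and Categorical Equivalences}
Two notions of surjection, which agree in a Grothendieck $\infty$-topos, must be kept apart. A map is a \emph{cover} if none of its pullbacks factors through a proper subobject. It is \emph{effective} if each of its pullbacks exhibits its target as the colimit of its \v{C}ech nerve. Effective maps are covers.

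A functor $F\colon W\to V$ also determines two maps to $V_0$. The map $\iso_F$ parametrizes the ways in which an object is equivalent to some $Fw$. The map $\ret_F$ parametrizes the ways in which it is a retract of some $Fw$ (Definition~\ref{def:iso}). Our main result, Theorem~\ref{thm:main}, pairs each map with one notion of surjection.

\begin{maintheorem}
Let $\C$ be an $\infty$-category with finite limits and $F\colon W\to V$ a functor of Segal objects. Then $F$ is a categorical equivalence if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is fully faithful,
\item $\iso_F$ is a cover, and
\item $\ret_F$ is effective.
\end{enumerate}
The converse holds if $W$ and $V$ are complete. It holds for all $W$ and $V$ if $\C$ is locally Cartesian closed and has enough universes.
\end{maintheorem}

Essential surjectivity in the sense of \cite{Ras} says that $\iso_F$ has a section, which implies (ii) and (iii). So the theorem contains that of \cite{Ras}. In a Grothendieck $\infty$-topos (ii) implies (iii), and we recover the description by Dwyer--Kan equivalences.

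\subsection{Why These Conditions?}
The following consequences show that neither the conditions nor the hypothesis on universes are artifacts of the proof.
\begin{enumerate}
\item \textbf{No single notion of essential surjectivity works.} For a fully faithful functor in an elementary $\infty$-topos, asking that $\iso_F$ be a cover is necessary but not sufficient. Asking that $\iso_F$ be effective is sufficient but not necessary (Subsection~\ref{subsec:ultra}).

\item \textbf{Existence of completions.} In a locally Cartesian closed $\infty$-category, every Segal object has a fully faithful completion if and only if groupoid objects are effective. If groupoid objects have colimits, then the converse in the fundamental theorem holds exactly when there are enough universes (Subsection~\ref{subsec:completion}).

\item \textbf{A numerical obstruction.} In an ultrapower of the $\infty$-category of spaces, condition (iii) is a bound on sectional category. For instance, the loop group of a connected space $X$ has a completion there if and only if $X$ has finite Lusternik--Schnirelmann category. The nerve of $\mathbb{Z}/2$ has none.
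\end{enumerate}

\subsection{Relation to Other Work}
For complete Segal objects the results of \cite{Ras} have been extended by Stenzel \cite{SteC,Ste2}, who constructs their $(\infty,2)$-category and proves a Yoneda lemma for it. Martini \cite{Mar} develops internal higher category theory in a Grothendieck $\infty$-topos. Constantin \cite{Con} proves an internal Yoneda lemma for objects, that is, for internal $\infty$-groupoids, of a locally Cartesian closed $\infty$-category with a universe.

For Segal objects that are not complete, the closest results are those of Rezk and Lurie quoted above. Stenzel \cite{SteU} studies Dwyer--Kan equivalences and completions in model categories, and proves a locality theorem for univalent fibrations when univalent completions exist. For $1$-categories in homotopy type theory, Ahrens, Kapulkin and Shulman \cite{AKS} show that weak equivalences are inverted by univalent categories, and they construct completions by a Yoneda embedding into a universe. We borrow from them the idea of testing against presheaves. We know of no earlier characterization of categorical equivalences in the absence of completions, nor of an earlier appearance of condition (iii) in one.

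Several ingredients have known antecedents. The last step of Lemma~\ref{lem:split} is the fixed point argument of Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}. The totalization case of Lemma~\ref{lem:covereff} is analogous to a theorem of Kraus \cite{Kra}. Proposition~\ref{prop:morita} is an internal version of one half of the classical description of Morita equivalences by retracts. The implication $(2)\Rightarrow(3)$ of Theorem~\ref{thm:completion} is a form of univalent completion \cite{vdBM}; see also the appendix of \cite{Ane}. Iterated joins are used to build images in \cite{Rij}. Ultrapowers were introduced as examples of elementary $\infty$-toposes in \cite{RasF}.

\section{Fibrations, Universes and Covers}
In this section we fix notation, list the standard facts we use, and compare the two notions of surjection. Throughout, $\C$ is an $\infty$-category with finite limits and $D,E$ denote objects of $\C$. Presheaves take values in spaces of a Grothendieck universe in which $\C$ is small. An object $Z$ \emph{inverts} a map $K\to K'$ if $\map(K',Z)\to\map(K,Z)$ is an equivalence.

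\subsection{Presheaves and Cartesian Fibrations}
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:sieve} We regard $\C$ as a full subcategory of the $\infty$-topos $\sP=\PSh(\C)$. A \emph{sieve} on $X$ is a monomorphism $S\to X$ in $\sP$. The image in $\sP$ of a map $p\colon A\to X$ is a sieve $S_p$. It is the colimit in $\sP$ of the \v{C}ech nerve of $p$.

\item\label{P:end} Spaces of natural transformations are ends of mapping spaces \cite[Section 5]{GHN}. So a diagram $Z$ inverts a natural transformation as soon as every value of $Z$ inverts every component.

\item\label{P:cart} We identify a Cartesian fibration $\R\to\C$ with the functor $D\mapsto\R(D)$ of its fibers. We write $\Fun_\C(\R,\R')$ for the $\infty$-category of functors over $\C$ that preserve Cartesian arrows, and $\Map_\C(\R,\R')$ for its core. Limits of fibrations, including products, are taken fiberwise. The fibrations $\R^{\vop}$, $\R^{[1]}$ and $\R^X$, for $X$ in $\C$, have fibers $\R(D)^{op}$, $\Fun([1],\R(D))$ and $\R(D\times X)$.

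\item\label{P:total} An object $x\in\R(D)$ determines a functor $j_x\colon\C_{/D}\to\R$, $g\mapsto g^*x$. The total $\infty$-category $\R$ is, naturally in $\R$, the colimit of its fibers weighted by $D\mapsto\C_{/D}$ \cite[Theorem 1.1 and Section 7]{GHN}. Since $\PSh(\C_{/D})\simeq\sP_{/D}$, this gives a natural equivalence
\[
\PSh(\R)\simeq\Fun_\C(\R^{\vop},\sP_{/-}),\qquad M\longmapsto(x\mapsto j_x^*M).
\]

\item\label{P:idem} Idempotent completion is a functorial full embedding $\mathscr{A}\subset\mathscr{A}^\natural$, and every object of $\mathscr{A}^\natural$ is a retract of an object of $\mathscr{A}$. If a functor is fully faithful and every object of its target is a retract of an object in its image, then it is inverted by every idempotent complete $\infty$-category \cite[Section 5.1.4]{HTT}. We write $\R^\natural$ for the fiberwise idempotent completion of $\R$.
\end{enumerate}

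\subsection{Segal Objects}
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:def} A \emph{Segal object} is a simplicial object $W$ whose Segal maps $W_n\to W_1\times_{W_0}\cdots\times_{W_0}W_1$ are equivalences. Its invertible arrows form a subobject $W_{hoequiv}\subset W_1$, given by a finite limit. It is \emph{complete} if $W_0\to W_{hoequiv}$ is an equivalence \cite[Section 4]{Ras}. A \emph{functor} is a map of simplicial objects. We regard objects of $\C$ as constant complete Segal objects. The presheaves $\R_n(D)=\Fun([n],\R(D))^\simeq$ identify Cartesian fibrations with complete Segal objects in $\sP$.

\item\label{S:hat} Let $W$ be a Segal object in $\sP$. Applying Rezk's completion \cite[Section 14]{Rez} to each Segal space $W(D)$ gives a Cartesian fibration $\hW$ with
\[
\Map_\C(\hW,\R)\simeq\map_{s\sP}(W,\R_\bullet),\qquad W_n\simeq W_0^{n+1}\times_{\hW_0^{n+1}}\hW_n,
\]
and every object of $\hW(D)$ is equivalent to one given by a map $D\to W_0$. If $W$ is complete, then $\hW_\bullet\simeq W$.

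\item\label{S:rep} A fibration $\R$ is \emph{locally small} if $D\times_{\R_0\times\R_0}\R_1$ lies in $\C$ for every $D\to\R_0\times\R_0$. This holds for $\hW$ when $W$ lies in $\C$. It passes from $\R$ to full subfibrations and to $\R^{[1]}$. We call $\R$ \emph{representable} if $\R\simeq\hU$ for a complete Segal object $U$ in $\C$. By the Segal condition this means that $\R$ is locally small and $\R_0$ lies in $\C$ (compare \cite[Section 5.1]{Ras} and \cite{SteC}). So representable fibrations are closed under finite limits, $(-)^{\vop}$ and $(-)^{[1]}$, and also under $(-)^X$ if $\C$ is Cartesian closed.

\item\label{S:gpd} A \emph{groupoid object} is a Segal object all of whose arrows are invertible. A groupoid object $G$ in $\C$ is \emph{effective} if it has a colimit $X$ in $\C$ and is the \v{C}ech nerve of $G_0\to X$. For a Segal object $W$ in $\C$, the simplices with invertible edges form a groupoid object $W^\simeq$ in $\C$. By \ref{S:hat} it is the \v{C}ech nerve of $W_0\to\hW_0$, and its colimit in $\sP$ is $\hW_0$.
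\end{enumerate}

\subsection{Universes}
\begin{enumerate}[label=(U\arabic*)]
\item\label{U:target} The \emph{target fibration} $\sO\subset\sP_{/-}$ has fibers $\sO(D)=\C_{/D}$. By descent in $\sP$, maps $K\to\sO_0$ classify those maps $K'\to K$ of presheaves whose pullback to every object of $\C$ lies in $\C$.

\item\label{U:univ} A map $p\colon A\to B$ in $\C$ is \emph{univalent} if its classifying map $B\to\sO_0$ is a monomorphism \cite{GK,RasU}. We write $\sO^{(p)}\subset\sO$ for the full subfibration on the pullbacks of $p$. For univalent $p$ we have $\sO^{(p)}_0\simeq B$. We say that $\C$ has \emph{enough universes} if every map is a pullback of a univalent map. No closure properties of universes are required. Grothendieck and elementary $\infty$-toposes are locally Cartesian closed and have enough universes.

\item\label{U:lcc} Let $\C$ be locally Cartesian closed, and write $g_*$ for the right adjoint of pullback along $g$. Internal mapping objects show that $\sO$ is locally small, so $\sO^{(p)}$ is representable for univalent $p$. For a map $u$ in $\C_{/X}$, the sieve of those $D\to X$ over which $u$ becomes invertible lies in $\C$. Indeed it is the object of pairs of a left inverse and a right inverse of $u$, which is a finite limit of internal mapping objects. In particular $D\times_{\sO_0}E$ lies in $\C$ for all maps $D\to\sO_0\leftarrow E$.
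\end{enumerate}

\subsection{Covers and Effective Maps}
\begin{definition}
A map $K\to X$ in $\sP$ is \emph{dense} if for every $D\to X$ the projection $K\times_XD\to D$ is inverted by all objects of $\C$. A map $p\colon A\to X$ in $\C$ is \emph{effective} if $S_p\to X$ is dense. It is a \emph{cover} if no pullback of $p$ factors through a non-invertible monomorphism of $\C$.
\end{definition}

By \ref{P:sieve} this notion of effective map agrees with the one in the introduction.

\begin{lemma}\label{lem:dense}
\leavevmode
\begin{enumerate}
\item Dense maps are inverted by all objects of $\C$, and are closed under pullback and composition.
\item If a dense map $K\to X$ factors through a sieve $S$ on $X$, then $S\to X$ is dense.
\item The dense sieves form a Grothendieck topology on $\C$ for which all objects of $\C$ are sheaves.
\item Let $\C$ be locally Cartesian closed and $X$ an object of $\C$. If all objects of $\C$ invert $K\to X$, then it is dense.
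\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stability under pullback is part of the definition. The presheaf $X$ is a colimit of objects of $\C$, and colimits in $\sP$ are universal. So a dense map $K\to X$ is a colimit of maps $K\times_XD\to D$ and is inverted by all objects of $\C$. Closure under composition follows from these two facts.

(2) After pulling back, it suffices to show that objects of $\C$ invert $S\to X$. As $S\to X$ is a monomorphism, $K\to S$ is a pullback of $K\to X$, so it is dense. Now use (1) and two-out-of-three.

(3) Only the local character needs proof. Let $S,S'$ be sieves on $D$. Suppose that $S$ is dense and that $S'$ pulls back to a dense sieve along every $E\to S$. Then $S'\times_DS\to S\to D$ is a composite of dense maps and factors through $S'$. So $S'$ is dense by (2).

(4) The hypothesis implies that every object of $\C_{/X}$ inverts $K\to X$ in $\sP_{/X}$. Let $g\colon D\to X$ and let $Z$ be an object of $\C$. For $K'$ in $\sP_{/X}$ the counit induces a natural map
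\[
\map_{/X}(K',g_*(D\times Z))\to\map(K'\times_XD,Z).
\]
It is an equivalence, since it is one for $K'$ in $\C_{/X}$ and both sides take colimits to limits. Hence $Z$ inverts $K\times_XD\to D$.
\end{proof}

\begin{lemma}\label{lem:cover}
Effective maps are covers. If $\C$ is locally Cartesian closed, then moreover:
\begin{enumerate}
\item a map that factors through no proper subobject of its target is a cover;
\item pullback along a cover $p\colon A\to X$ reflects equivalences in $\C_{/X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Effective maps are stable under pullback. If one factors through a monomorphism of $\C$, that monomorphism is dense by Lemma~\ref{lem:dense}(2), and so it is invertible by the Yoneda lemma.

For (1), let $p\colon A\to X$ be such a map and $g\colon D\to X$. If $g^*p$ factors through $Q\subset D$, then $p$ factors through the subobject $g_*Q\subset X$. So $g_*Q=X$, and $Q=D$ by adjunction. For (2), if $p^*u$ is invertible, then $p$ factors through the subobject of $X$ over which $u$ is invertible \ref{U:lcc}.
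\end{proof}

\begin{lemma}\label{lem:covereff}
Let $\C$ be locally Cartesian closed and $p\colon A\to X$ a cover with \v{C}ech nerve $A_\bullet$. If $A_\bullet$ has a colimit, or if $\C$ has totalizations, then $p$ is effective.
\end{lemma}

\begin{proof}
In the first case, $p^*$ preserves colimits and $p^*p$ has a section. So $p^*$ takes $\operatorname{colim}A_\bullet\to X$ to an equivalence, and we apply Lemmas~\ref{lem:cover}(2) and~\ref{lem:dense}(4).

In the second case, let $Z$ be an object of $\C$. Let $T$ be the totalization in $\C_{/X}$ of the internal mapping objects from $A_\bullet$ to $X\times Z$. On $D\to X$ the canonical map $X\times Z\to T$ induces the restriction $\map(D,Z)\to\map(S_p\times_XD,Z)$. This is an equivalence when $D\to X$ lifts to $A$. By Lemma~\ref{lem:cover}(2) it is an equivalence for all $D$.
\end{proof}

\section{Retracts and Presheaves in Cartesian Fibrations}
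A coherent idempotent and a presheaf both involve infinitely many data. So neither $\hU^\natural$ nor the fibration of presheaves on a Segal object can be expected to be representable. In this section we prove the three substitutes that we need. The first says that the locus where an idempotent splits is an object of $\C$.

\begin{lemma}\label{lem:split}
Let $U$ be a complete Segal object in $\C$ and $z\in\hU^\natural(D)$. Let $S$ be the sieve of those $g\colon E\to D$ for which $g^*z$ is equivalent to an object of $\hU(E)$. Then $S$ lies in $\C$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the finite simplicial set with vertices $x,y$, edges $i\colon y\to x$, $r\colon x\to y$ and $e\colon x\to x$, and two $2$-simplices witnessing $ri\simeq\id_y$ and $ir\simeq e$. Let $\Theta'\subset\Theta$ consist of $x$ and $e$. For a fibration $\R$, write $\R_\Theta$ for the presheaf $E\mapsto\Fun(\Theta,\R(E))^\simeq$, and similarly for $\Theta'$. Both are finite limits of the $\R_n$.

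Exhibit $z$ as a retract of an object of $\hU(D)$. This gives a diagram $\Theta\to\hU^\natural(D)$ with $y\mapsto z$, whose restriction to $\Theta'$ defines a map $D\to\hU_{\Theta'}$. Put
\[
T=D\times_{\hU_{\Theta'}}\hU_\Theta,\qquad T^+=D\times_{\hU^\natural_{\Theta'}}\hU^\natural_\Theta .
\]
Then $T$ lies in $\C$, and it is the subpresheaf of $T^+$ on the diagrams whose vertex $y$ lies in $\hU$. The chosen diagram is a section $D\to T^+$, and the preimage of $T$ under this section is $S$. We obtain a map $\sigma\colon S\to T$ over $D$.

Conversely, a lift of $g\colon E\to D$ to $T$ splits the idempotent $g^*e$ in the homotopy category of $\hU(E)$. Splittings in an ordinary category are unique up to isomorphism, so the splitting object is equivalent to $g^*z$. Hence $T\to D$ factors through a map $\pi\colon T\to S$.

The equalizer of $\id_T$ and $\sigma\pi$ over $D$ lies in $\C$. We claim that it is $S$. Since $S\to D$ is a monomorphism, $T\times_DT\simeq T\times_ST$. The map $(\id,\sigma\pi)\colon T\to T\times_ST$ is the pullback of $\sigma$ along the second projection. Its pullback along the diagonal is therefore the pullback of $\sigma$ along $\id_T$, which has domain $S$.
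\end{proof}

Next we turn to presheaves.

\begin{definition}
A presheaf $M$ on the total $\infty$-category of $\R$ is \emph{small} if $j_x^*M$ lies in $\C_{/D}$ for all $D$ and all $x\in\R(D)$.
\end{definition}

By \ref{P:total} the small presheaves form a full subcategory of $\PSh(\R)$ that is naturally equivalent to $\Fun_\C(\R^{\vop},\sO)$. We write $h_b$ for the presheaf represented by an object $b$ of $\R$, and $(j_x)_*\colon\sP_{/D}\to\PSh(\R)$ for the right adjoint of $j_x^*$.

\begin{lemma}\label{lem:small}
Let $\R$ be locally small. Then every $h_b$ is small. If $\C$ is locally Cartesian closed, then $(j_x)_*Z$ is small for all $x\in\R(D)$ and all $Z$ in $\C_{/D}$.
\end{lemma}

\begin{proof}
Let $x\in\R(D)$ and $b\in\R(D')$. Put $H=(D\times D')\times_{\R_0\times\R_0}\R_1$, an object of $\C$ with projections $s\colon H\to D$ and $t\colon H\to D'$. For $g\colon E\to D$, an arrow $g^*x\to b$ in $\R$ consists of a map $g'\colon E\to D'$ and an arrow $g^*x\to g'^*b$ in $\R(E)$. So $j_x^*h_b$ is $s\colon H\to D$, which proves the first claim.

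For $g'\colon E\to D'$ the arrow $g'^*b\to b$ is Cartesian, and so $j_x^*h_{g'^*b}\simeq H\times_{D'}E$ naturally in $g'$. Thus
\[
((j_x)_*Z)(g'^*b)\simeq\map_{/D}(H\times_{D'}E,Z)\simeq\map_{/D'}(E,t_*s^*Z).
\]
This says that $j_b^*(j_x)_*Z\simeq t_*s^*Z$, which lies in $\C_{/D'}$.
\end{proof}

Finally, a finite part of the Yoneda embedding already lands in a representable fibration, and it remembers which objects are equivalent.

\begin{lemma}\label{lem:yoneda}
Let $\C$ be locally Cartesian closed with enough universes, and let $V$ be a Segal object in $\C$. There is a complete Segal object $U$ in $\C$ and a functor $Y\colon V\to U$ such that, for all $v,v'\in\hV(D)$, if $Yv\simeq Yv'$ in $\hU(D)$ then $v\simeq v'$ in $\hV(D)$.
\end{lemma}

\begin{proof}
Apply the twisted arrow construction \cite[Section 5.2.1]{HA} to each fiber of $\hV$. This gives a right fibration over the total $\infty$-category of $\hV\times\hV^{\vop}$. By \ref{P:total} it corresponds to a map of fibrations
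\[
\hom\colon\hV^{\vop}\times\hV\to\sP_{/-},\qquad \hom(x,v)(g\colon E\to D)=\map_{\hV(E)}(g^*x,g^*v).
\]
Each $\hom(x,v)$ is a pullback of $(s,t)\colon V_1\to V_0\times V_0$. Choose a univalent map $p$ of which $(s,t)$ is a pullback. Then $\hom$ takes values in the representable fibration $\mathscr{Q}=\sO^{(p)}$.

Define $\R$ as the pullback of
\[
\mathscr{Q}^{V_0}\xrightarrow{\ (t^*,s^*)\ }\mathscr{Q}^{V_1}\times\mathscr{Q}^{V_1}\longleftarrow(\mathscr{Q}^{V_1})^{[1]} .
\]
By \ref{S:rep} we have $\R\simeq\hU$ for a complete Segal object $U$ in $\C$. An object of $\R(D)$ is a pair $(L,\alpha)$ with $L\in\mathscr{Q}(D\times V_0)$ and $\alpha\colon t^*L\to s^*L$ a map over $D\times V_1$. Insert the generic object $\id_{V_0}\in\hV(V_0)$ and the generic arrow $s\to t$ of $\hV(V_1)$ into the first variable of $\hom$. The first gives a map $\hV\to\mathscr{Q}^{V_0}$, and the second lifts it to $\R$. By \ref{S:hat} this is a functor $Y\colon V\to U$.

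For $(L,\alpha)$ in $\R(D)$ and $x\colon D\to V_0$, let $L[x]$ be the set of homotopy classes of sections of $(\id,x)^*L\to D$. An arrow $m\colon x\to x'$ of $\hV(D)$ is a lift of $(x,x')$ to $V_1$, so $\alpha$ induces a function $L[m]\colon L[x']\to L[x]$. An equivalence in $\R(D)$ induces bijections of the sets $L[x]$ that commute with these functions. For $(L,\alpha)=Yv$ we have $L[x]=\pi_0\map_{\hV(D)}(x,v)$, and $L[m]$ is precomposition with $m$. So if $Yv\simeq Yv'$, then $v$ and $v'$ represent isomorphic functors on the homotopy category of $\hV(D)$. The ordinary Yoneda lemma gives $v\simeq v'$.
\end{proof}

\section{Segal Objects and Categorical Equivalences}
In this section we prove the fundamental theorem. We fix a functor $F\colon W\to V$ of Segal objects in $\C$.

\begin{definition}\label{def:iso}
The functor $F$ is \emph{fully faithful} if $W_1\to(W_0\times W_0)\times_{V_0\times V_0}V_1$ is an equivalence. It is a \emph{categorical equivalence} if it is inverted by every complete Segal object in $\C$. It is a \emph{Morita equivalence} if
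\[
F^*\colon\Fun_\C(\hV^{\vop},\sO)\to\Fun_\C(\hW^{\vop},\sO)
\]
is an equivalence of $\infty$-categories. We also define two maps
\[
\iso_F\colon W_0\times_{V_0}V_{hoequiv}\to V_0,\qquad \ret_F\colon W_0\times_{V_0}V_2\times_{V_1}V_0\to V_0 .
\]
For $\iso_F$ the pullback is formed along the source, and the map takes the target. For $\ret_F$ the pullbacks are formed along the middle vertex $V_2\to V_0$, the long edge $d_1\colon V_2\to V_1$ and the degeneracy $V_0\to V_1$, and the map is the last projection. We call $F$ a \emph{Dwyer--Kan equivalence} if it is fully faithful and $\iso_F$ is a cover.
\end{definition}

By \ref{S:hat}, $F$ is fully faithful if and only if each $\hW(D)\to\hV(D)$ is. A map $v\colon D\to V_0$ lifts along $\iso_F$ if and only if it is equivalent in $\hV(D)$ to $Fw$ for some $w\colon D\to W_0$. It lifts along $\ret_F$ if and only if it is a retract in $\hV(D)$ of some $Fw$. In particular $S_{\iso_F}\subset S_{\ret_F}$, so by Lemma~\ref{lem:dense}(2) the map $\ret_F$ is effective whenever $\iso_F$ is.

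We begin with sufficiency, which uses only finite limits.

\begin{proposition}\label{prop:suff}
If $F$ is fully faithful, $\iso_F$ is a cover and $\ret_F$ is effective, then $F$ is a categorical equivalence.
\end{proposition}

\begin{proof}
Let $U$ be a complete Segal object in $\C$. Put $S=S_{\ret_F}$ and $V'_n=V_n\times_{V_0^{n+1}}S^{n+1}$. Then $V'$ is a Segal object in $\sP$, and $F$ factors as $W\to V'\to V$. Each $V'_n\to V_n$ is a composite of $n+1$ pullbacks of $S\to V_0$, so it is dense. By \ref{P:end}, $U$ inverts $V'\to V$.

It remains to show that $\hU$ inverts $\hW\to\widehat{V'}$. On each fiber this map is fully faithful, and every object of the target is a retract of an object in the image. By \ref{P:idem} and \ref{P:end} the restriction
\[
\Map_\C(\widehat{V'},\hU^\natural)\to\Map_\C(\hW,\hU^\natural)
\]
is an equivalence. On each side the maps into $\hU$ form a union of components. So it suffices to show that a map $G\colon\widehat{V'}\to\hU^\natural$ takes values in $\hU$ whenever its restriction to $\hW$ does.

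Let $v\colon D\to S$ be an object of $\widehat{V'}(D)$. By Lemma~\ref{lem:split} the sieve on which $Gv$ lies in $\hU$ is a subobject $Q\subset D$ in $\C$. Let $g\colon E\to D$ be the pullback of $\iso_F$ along $v$. Then $g^*v\simeq Fw$ for some $w$, so $g^*Gv\simeq GFw$ lies in $\hU(E)$. Hence $g$ factors through $Q$. Since $\iso_F$ is a cover, $Q=D$.
\end{proof}

The converse takes three steps.

\begin{proposition}\label{prop:catmorita}
Let $\C$ be locally Cartesian closed with enough universes. Then every categorical equivalence $F$ is a Morita equivalence.
\end{proposition}

\begin{proof}
Representable fibrations are closed under $(-)^{\vop}$, so they invert $\hW^{\vop}\to\hV^{\vop}$.

Every object of $\hW$ is a pullback of the generic object $\id_{W_0}$. Hence every map $M\colon\hW^{\vop}\to\sO$ takes values in $\sO^{(p)}$, where $p$ is any univalent map of which $M(\id_{W_0})$ is a pullback. As $\sO^{(p)}$ is representable, $M$ extends to $\hV^{\vop}$. So $F^*$ is essentially surjective.

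Now let $M,M'\colon\hV^{\vop}\to\sO$. They take values in $\sO^{(p)}$ and $\sO^{(q)}$ for some univalent $p$ and $q$. Put
\[
\R=(\sO^{(p)}\times\sO^{(q)})\times_{\sO\times\sO}\sO^{[1]} .
\]
This is a full subfibration of $\sO^{[1]}$, so it is locally small. Moreover $\R_0$ lies in $\C$, because $\sO$ is locally small. Thus $\R$ is representable. The space $\map(M,M')$ is the fiber over $(M,M')$ of
\[
\Map_\C(\hV^{\vop},\R)\to\Map_\C(\hV^{\vop},\sO^{(p)}\times\sO^{(q)}),
\]
and $\map(F^*M,F^*M')$ is the corresponding fiber for $\hW$. Restriction along $F$ is an equivalence on the source and on the target of this map. So $F^*$ is fully faithful.
\end{proof}

\begin{proposition}\label{prop:morita}
Let $\C$ be locally Cartesian closed. If $F$ is a Morita equivalence, then $F$ is fully faithful and $\ret_F$ is effective.
\end{proposition}

\begin{proof}
Let $f\colon\hW\to\hV$ be the functor of total $\infty$-categories, and $f_!\dashv f^*$ the induced adjunction on presheaves. By \ref{P:total} the hypothesis says that $f^*$ restricts to an equivalence between the subcategories of small presheaves. These contain the representable presheaves by Lemma~\ref{lem:small}.

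Let $a$ be an object of $\hW$ and $\eta\colon h_a\to f^*h_{fa}$ the unit. For a small presheaf $M$ on $\hV$ consider
\[
\map(h_{fa},M)\to\map(f^*h_{fa},f^*M)\xrightarrow{\ \eta^*\ }\map(h_a,f^*M).
\]
The first map is an equivalence by hypothesis, and the composite is one by the Yoneda lemma. Every small presheaf on $\hW$ has the form $f^*M$, so every small presheaf inverts $\eta$. The source and target of $\eta$ are small, so $\eta$ is an equivalence. Thus $f$ is fully faithful. It is then fully faithful on fibers, which means that $F$ is fully faithful.

Let $v=\id_{V_0}\in\hV(V_0)$ be the generic object and $\varepsilon\colon f_!f^*h_v\to h_v$ the counit. As $f^*$ is fully faithful on small presheaves, every small presheaf inverts $\varepsilon$. By Lemma~\ref{lem:small} this applies to $(j_v)_*(V_0\times Z)$ for each $Z$ in $\C$. So every object of $\C$ inverts the map of presheaves
\[
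j_v^*\varepsilon\colon j_v^*f_!f^*h_v\to j_v^*h_v\simeq V_1 .
\]
By Lemma~\ref{lem:dense}(4) this map is dense. The identity of $v$ defines a section $V_0\to j_v^*h_v$. Pulling back along it gives a dense map $K\to V_0$.

We claim that $K\to V_0$ factors through $S_{\ret_F}$. Suppose that $g\colon E\to V_0$ lifts to $K$. Then the Cartesian arrow $g^*v\to v$ is in the image of $\varepsilon$. The presheaf $f_!f^*h_v$ is the colimit of the $h_{fa}$ over all pairs $(a,\,fa\to v)$. So the Cartesian arrow factors as
\[
g^*v\to fa\to v
\]
for some $a\in\hW(E')$. Let $u\colon E\to E'$ be the image in $\C$ of the first arrow. That arrow factors as an arrow $i\colon g^*v\to f(u^*a)$ of $\hV(E)$, followed by the Cartesian arrow $f(u^*a)\to fa$. The composite $f(u^*a)\to fa\to v$ lies over $g$. So it factors as an arrow $r\colon f(u^*a)\to g^*v$ of $\hV(E)$, followed by $g^*v\to v$. Since this last arrow is Cartesian, $ri\simeq\id$. Hence $g^*v$ is a retract of $F(u^*a)$, that is, $g$ lifts along $\ret_F$.

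This proves the claim, and $\ret_F$ is effective by Lemma~\ref{lem:dense}(2).
\end{proof}

Morita equivalences may adjoin retracts, so the last condition needs a different test object.

\begin{proposition}\label{prop:cover}
Let $\C$ be locally Cartesian closed with enough universes. If $F$ is a categorical equivalence, then $\iso_F$ is a cover.
\end{proposition}

\begin{proof}
Suppose that $\iso_F$ factors through a subobject $Q\subset V_0$. By Lemma~\ref{lem:cover}(1) it suffices to show that $Q=V_0$. Choose $Y\colon V\to U$ as in Lemma~\ref{lem:yoneda} and put
\[
U'_0=(Y_0)_*Q\subset U_0,\qquad U'_n=U_n\times_{U_0^{n+1}}(U'_0)^{n+1}.
\]
Then $U'$ is a complete Segal object in $\C$, corresponding to a full subfibration of $\hU$. A map $D\to U_0$ factors through $U'_0$ if and only if the projection $D\times_{U_0}V_0\to V_0$ factors through $Q$.

Let $w$ and $v$ be the two projections of $W_0\times_{U_0}V_0$. Then $YFw\simeq Yv$, so $Fw\simeq v$. Hence $v$ lifts along $\iso_F$ and factors through $Q$. This shows that $YF$ factors through $U'$.

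Since $U'$ inverts $F$, the functor $YF\colon W\to U'$ extends to a functor $V\to U'$. Since $U$ inverts $F$, the composite $V\to U'\to U$ is equivalent to $Y$. So $Y_0$ factors through $U'_0$, and the projection $V_0\times_{U_0}V_0\to V_0$ factors through $Q$. This projection has a section, so $Q=V_0$.
\end{proof}

\begin{theorem}[Fundamental theorem of Segal objects]\label{thm:main}
Let $\C$ be an $\infty$-category with finite limits and $F\colon W\to V$ a functor of Segal objects in $\C$. Consider the following conditions.
\begin{enumerate}
\item $F$ is a categorical equivalence.
\item $F$ is fully faithful, $\iso_F$ is a cover and $\ret_F$ is effective.
\item $F$ is a Morita equivalence and $\iso_F$ is a cover.
\end{enumerate}
Then $(2)$ implies $(1)$. If $W$ and $V$ are complete, then each of $(1)$ and $(2)$ holds if and only if $F$ is an equivalence. If $\C$ is locally Cartesian closed and has enough universes, then all three conditions are equivalent.
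\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is Proposition~\ref{prop:suff}.

If $W$ and $V$ are complete, then (1) makes $F$ an equivalence, by the Yoneda lemma in the $\infty$-category of complete Segal objects. An equivalence satisfies (2), since $\iso_F$ and $\ret_F$ then have sections.

Under the last hypothesis, $(1)\Rightarrow(3)$ follows from Propositions~\ref{prop:catmorita} and~\ref{prop:cover}, and $(3)\Rightarrow(2)$ follows from Proposition~\ref{prop:morita}.
\end{proof}

We can now say exactly when Rezk's description is valid.

\begin{corollary}\label{cor:dk}
Let $\C$ be locally Cartesian closed with enough universes. Every categorical equivalence is a Dwyer--Kan equivalence. The converse holds if and only if every cover in $\C$ is effective. This is the case if $\C$ has totalizations, or if \v{C}ech nerves have colimits.
\end{corollary}

\begin{proof}
The first claim is part of Theorem~\ref{thm:main}. If covers are effective and $F$ is a Dwyer--Kan equivalence, then $\iso_F$ is effective, hence so is $\ret_F$, and the theorem applies. Conversely, let $p\colon A\to X$ be a cover and $F$ the functor from its \v{C}ech nerve to $X$. Then $F$ is fully faithful and $\iso_F\simeq\ret_F\simeq p$. So $F$ is a Dwyer--Kan equivalence, and it is a categorical equivalence only if $p$ is effective. The last claim is Lemma~\ref{lem:covereff}.
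\end{proof}

\section{Two Applications: Completions and Ultrapowers}
We first use the fundamental theorem to decide when Segal objects can be completed. We then make it explicit in an elementary $\infty$-topos where they cannot.

\subsection{Completing Segal Objects}\label{subsec:completion}
A \emph{completion} of a Segal object $W$ is a categorical equivalence $W\to U$ with $U$ a complete Segal object in $\C$.

\begin{lemma}\label{lem:gpd}
Let $G$ be a groupoid object in $\C$. The completions of $G$ are exactly the maps $G\to X$ to a constant simplicial object that exhibit $X$ as the colimit of $G$ in $\C$.
\end{lemma}

\begin{proof}
Let $U$ be a complete Segal object. The fibers of $\widehat{G}$ are $\infty$-groupoids, and $U_0\to U$ is the inclusion of the fiberwise core. So $\map_{s\C}(G,U_0)\simeq\map_{s\C}(G,U)$, and likewise with a constant object $X$ in place of $G$. Hence $G\to X$ is a categorical equivalence if and only if it is a colimit cone.

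Now let $G\to U$ be any completion. It factors through $U_0\to U$, so by its universal property $U$ is a retract of the constant object $U_0$. Therefore $U$ is constant.
\end{proof}

\begin{theorem}\label{thm:completion}
For a locally Cartesian closed $\infty$-category $\C$ the following are equivalent.
\begin{enumerate}
\item Every Segal object has a fully faithful completion.
\item Every groupoid object is effective.
\item Every groupoid object has a colimit, and $\C$ has enough universes.
\end{enumerate}
In this case the categorical equivalences are the Dwyer--Kan equivalences.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. This follows from Lemma~\ref{lem:gpd}, since $G\to X$ is fully faithful exactly when $G$ is the \v{C}ech nerve of $G_0\to X$.

$(2)\Rightarrow(3)$. Let $p\colon A\to B$ be a map in $\C$. Let $K\subset\sO_0$ be the image of its classifying map, and let $K'\to K$ be the map classified by the inclusion, so that $A\simeq B\times_KK'$. By \ref{U:lcc} the presheaves $B\times_KB$ and $A\times_{K'}A\simeq A\times_KB$ lie in $\C$. So the \v{C}ech nerves of the surjections $B\to K$ and $A\to K'$ are groupoid objects in $\C$. Let $\bar B$ and $\bar A$ be their colimits in $\C$. By (2), $K\to\bar B$ and $K'\to\bar A$ are the sieves generated by $B\to\bar B$ and $A\to\bar A$, and they are dense by Lemma~\ref{lem:dense}(4). Hence $K'\to K$ extends to a map $\bar p\colon\bar A\to\bar B$.

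Consider $A\to\bar A\times_{\bar B}B$ as a map over $\bar A$. Its pullback along the cover $A\to\bar A$ is the equivalence $A\times_{K'}A\to A\times_KB$. By Lemma~\ref{lem:cover}(2), $p$ is therefore a pullback of $\bar p$. As $B\to K$ is surjective, also $K'\simeq\bar A\times_{\bar B}K$. So the classifying map $\bar B\to\sO_0$ of $\bar p$ restricts to the inclusion on $K$.

The diagonal $\bar B\to\bar B\times_{\sO_0}\bar B$ is a map in $\C$ over $\bar B\times\bar B$. Its pullback along the two covers $B\times B\to B\times\bar B\to\bar B\times\bar B$ is the equivalence $B\times_KB\to B\times_{\sO_0}B$. So it is an equivalence, and $\bar p$ is univalent.

$(3)\Rightarrow(1)$. Let $W$ be a Segal object and $X$ the colimit of $W^\simeq$ in $\C$. By Lemma~\ref{lem:gpd} and Theorem~\ref{thm:main}, the functor $W^\simeq\to X$ is fully faithful. By \ref{S:gpd} and Lemma~\ref{lem:dense}(4), $\hW_0\to X$ is then a dense sieve. Hence so is $\hW_0^{n+1}\to X^{n+1}$ for each $n$.

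Fix $n$ and choose a univalent $p\colon A\to B$ of which $W_n\to W_0^{n+1}$ is a pullback. By \ref{S:hat}, every pullback of $\hW_n\to\hW_0^{n+1}$ to an object of $\C$ is a pullback of $p$. By \ref{U:target} and univalence, $\hW_n\to\hW_0^{n+1}$ is the pullback of $p$ along a map $\hW_0^{n+1}\to B$. This map extends to $X^{n+1}$ by density. Thus $\hW_n$ is a dense sieve on the object $X^{n+1}\times_BA$ of $\C$.

Let $U$ be the levelwise sheafification of $\hW_\bullet$ for the topology of Lemma~\ref{lem:dense}(3). We have just shown that each $U_n$ lies in $\C$. Sheafification is left exact \cite[Section 6.2.2]{HTT}, so $U$ is a complete Segal object. Any complete Segal object $U'$ in $\C$ is levelwise a sheaf, so
\[
\map_{s\C}(U,U')\simeq\map_{s\sP}(\hW_\bullet,U')\simeq\map_{s\C}(W,U').
\]
Hence $W\to U$ is a completion. It is fully faithful by Theorem~\ref{thm:main}.

The last claim follows from (3) and Corollary~\ref{cor:dk}.
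\end{proof}

It follows that the hypothesis on universes in Theorem~\ref{thm:main} cannot be dropped.

\begin{corollary}
Let $\C$ be locally Cartesian closed, and assume that groupoid objects have colimits. Then the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:main} holds for all $F$ if and only if $\C$ has enough universes.
\end{corollary}

\begin{proof}
If categorical equivalences are fully faithful, then groupoid objects are effective by Lemma~\ref{lem:gpd}, and Theorem~\ref{thm:completion} provides the universes. The other direction is Theorem~\ref{thm:main}.
\end{proof}

\subsection{Ultrapowers of Spaces}\label{subsec:ultra}
Let $\s$ be the $\infty$-category of spaces and $\cU$ a non-principal ultrafilter on $\mathbb{N}$. The \emph{ultrapower} is the filtered colimit
\[
\s^\cU=\operatorname*{colim}_{I\in\cU}\ \s^I
\]
along the restriction functors. Its objects and maps are represented by sequences of spaces and maps, and its mapping spaces are $\operatorname{colim}_I\prod_{i\in I}\map(X_i,Y_i)$. It is an elementary $\infty$-topos whenever $\s$ is \cite{RasF}. We need only the following properties, which require no large cardinals.

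The restriction functors preserve finite limits, finite colimits and dependent products. So $\s^\cU$ is locally Cartesian closed and has finite colimits, all computed termwise. Every map of spaces is a pullback of a univalent one, namely the universal fibration over $\coprod B\mathrm{Aut}(\Phi)$, where $\Phi$ runs over the homotopy types of its fibers. A sequence of univalent maps is univalent in $\s^\cU$, because filtered colimits of monomorphisms of spaces are monomorphisms. So $\s^\cU$ has enough universes.

For a map $p\colon A\to X$ in $\s$ or $\s^\cU$, let $J_k(p)\to X$ be the fiberwise join of $k+1$ copies of $p$. It is the colimit of the fiber powers $A^T$ over $X$, where $T$ runs over the nonempty subsets of $\{0,\dots,k\}$. The \emph{sectional category} $\secat(p)\in\mathbb{N}\cup\{\infty\}$ of a map of spaces is the least $k$ for which $J_k(p)\to X$ has a section. This is the normalized Schwarz genus. For the base point $*\to X$ of a connected space it is the Lusternik--Schnirelmann category of $X$ \cite{Sch,CLOT}.

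\begin{proposition}\label{prop:secat}
A map $p=(p_i)\colon A\to X$ in $\s^\cU$ is effective if and only if there is a $k\in\mathbb{N}$ with $\{i:\secat(p_i)\le k\}\in\cU$.
\end{proposition}

\begin{proof}
Take $\C=\s^\cU$, and let $K_k$ be the colimit in $\sP$ of the diagram that defines $J_k(p)$. The map $K_k\to J_k(p)$ is dense by Lemma~\ref{lem:dense}(4). Moreover $\operatorname{colim}_kK_k\simeq S_p$. Indeed, over a point of $X(D)$ the fiber of this colimit is the infinite join of the space of lifts to $A$. This join is contractible if there is a lift and empty otherwise.

Suppose that $k$ exists as stated. Then $J_k(p)\to X$ has a section. Pulling back $K_k\to J_k(p)$ along it gives a dense map to $X$ that factors through $S_p$. So $p$ is effective by Lemma~\ref{lem:dense}(2).

Suppose that no such $k$ exists. Then $I_k=\{i\geq k:\secat(p_i)>k\}$ lies in $\cU$ for every $k$. For $i\in I_0$ put $k(i)=\min(i,\secat(p_i)-1)$, and let $Z\to X$ be the sequence of the maps $J_{k(i)}(p_i)\to X_i$. None of these maps has a section, so $\map_{/X}(X,Z)$ is empty.

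On the other hand, $k(i)\geq k$ for $i\in I_k$. So the inclusions of joins define maps $J_k(p)\to Z$ over $X$, which are compatible up to homotopy over $X$ as $k$ grows. Hence
\[
\map_{/X}(S_p,Z)\simeq\lim_k\ \map_{/X}(J_k(p),Z)
\]
is nonempty. Thus $S_p\to X$ is not dense.
\end{proof}

We regard Segal spaces as Segal objects in $\s^\cU$ by means of constant sequences.

\begin{theorem}\label{thm:ultra}
A functor $F$ of Segal spaces is a categorical equivalence in $\s^\cU$ if and only if it is a Dwyer--Kan equivalence of Segal spaces and $\secat(\ret_F)<\infty$.
\end{theorem}

\begin{proof}
The functor $\s\to\s^\cU$ preserves finite limits and reflects equivalences. So it preserves and reflects full faithfulness, and it commutes with the formation of $\iso_F$ and $\ret_F$. A factorization through a monomorphism in $\s^\cU$ is given termwise on some set in $\cU$. By Lemma~\ref{lem:cover}(1), a map of spaces is therefore a cover in $\s^\cU$ if and only if it is surjective on $\pi_0$. Now combine Theorem~\ref{thm:main} with Proposition~\ref{prop:secat}.
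\end{proof}

We close with three examples in $\s^\cU$. They show that neither surjectivity condition in Theorem~\ref{thm:main} can be omitted, and that the two cannot be replaced by asking that $\iso_F$ be effective. Let $\mathrm{Ret}$ be the category generated by $i\colon y\to x$ and $r\colon x\to y$ subject to $ri=\id_y$. Its only isomorphisms are identities, so its nerve $N\mathrm{Ret}$ is complete.

\begin{enumerate}
\item \textbf{A Dwyer--Kan equivalence that is not categorical.} Let $X$ be a pointed connected space and $G$ the \v{C}ech nerve of $*\to X$, that is, the loop group of $X$. Then $G\to X$ is a Dwyer--Kan equivalence in $\s^\cU$. By Theorem~\ref{thm:ultra} it is a categorical equivalence if and only if $X$ has finite Lusternik--Schnirelmann category. If the category is infinite, then $G$ has no colimit by Lemma~\ref{lem:covereff} and Proposition~\ref{prop:secat}, and so no completion by Lemma~\ref{lem:gpd}.

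This happens for $X=\mathbb{RP}^\infty$, where $G$ is the nerve of $\mathbb{Z}/2$. Here $J_k(*\to X)\to X$ is the inclusion $\mathbb{RP}^k\to\mathbb{RP}^\infty$, which has no section because $H^{k+1}(\mathbb{RP}^\infty;\mathbb{Z}/2)\neq0$.

\item \textbf{A categorical equivalence for which $\iso_F$ is not effective.} Let $X=\mathbb{RP}^\infty$ and $V=X\times N\mathrm{Ret}$. Put
\[
W_0=(*\times\{y\})\amalg(X\times\{x\}),\qquad W_n=V_n\times_{V_0^{n+1}}W_0^{n+1}.
\]
The projection $F\colon W\to V$ is a Dwyer--Kan equivalence. The arrows $i$ and $r$ give a section of $\ret_F$, so $F$ is a categorical equivalence. Since $V$ is complete, $\iso_F\simeq F_0$. Its pullback to $X\times\{y\}$ is $*\to X$, which is not effective in $\s^\cU$.

\item \textbf{Retracts alone do not suffice.} Let $F$ be the inclusion of the full subcategory on $x$ into $N\mathrm{Ret}$. It is fully faithful and $\ret_F$ has a section. But $\iso_F$ is not a cover, so $F$ is not a categorical equivalence.
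\end{enumerate}

\end{document}
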